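\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[british]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\hd}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DE}{\Delta\mathcal{E}^{\varepsilon,a,A}}
\newcommand{\DM}{\Delta\mathcal{M}^{\varepsilon,A}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Energy scaling in transport networks, one particle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brancolini and Wirth determined, up to constant factors, the excess energy of optimal urban planning and branched transport networks between two parallel hypersquares in $\R^n$. We give a short proof of both scaling laws for all dimensions and in the full parameter range. The lower bounds come from one rearrangement inequality, which replaces the flux seen by a particle with a power of that particle's own horizontal displacement. No property of minimisers is used. The upper bounds come from one dyadic tree.

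For branched transport the argument yields more than the scaling: the excess energy per unit mass is $\frac{n-1}2\varepsilon|\log\varepsilon|$ to leading order, and no upper restriction on the size of the hypersquares is needed.

\bigskip\noindent\textbf{Keywords:} energy scaling laws, branched transport, urban planning, irrigation patterns, rearrangement

\bigskip\noindent\emph{2020 MSC:} 49Q20, 49Q22, 90B10
\end{abstract}

\section{Introduction}

An energy scaling law determines the minimum of a variational problem up to a factor independent of the parameters. Since the work of Kohn and M\"uller \cite{KM94}, such laws have been a standard means of explaining branched microstructure. Their proof has two parts, a construction and an estimate valid for every competitor. When there are several parameter regimes, each tends to receive its own version of both.

This article concerns the scaling laws of Brancolini and Wirth \cite{BW17} for networks carrying the measure $\mu_0$ to the measure $\mu_1$, where
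\[
\mu_0=\hd^{n-1}\llcorner(A\times\{0\})\,,\qquad \mu_1=\hd^{n-1}\llcorner(A\times\{1\})
\]
and $A\subset\R^{n-1}$ is a hypersquare. A pipe with flux $m$ costs $\min\{am,m+\varepsilon\}$ per unit length in urban planning and $m^{1-\varepsilon}$ in branched transport. The laws, Theorems~\ref{thm:urban} and~\ref{thm:branched} below, say by how much the optimal cost exceeds its value at $\varepsilon=0$.

The lower bounds in \cite{BW17} are obtained by selecting good cross-sections and estimating Wasserstein distances between them. For urban planning this is done separately for $n=2$, $n=3$ and $n>3$. A further boundary estimate captures the dependence on large $a$; it rests on the single path property of minimisers and on an average distance bound for connected sets. Branched transport takes a fifth argument, involving the structure of optimal networks and a linear programme. The upper bounds use six variants of a branching construction. For $n=2$, Brancolini, Rossmanith and Wirth \cite{BRW18} later found a second proof of the lower bounds, by rewriting the energies as Mumford--Shah-type functionals and lifting these to convex problems.

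Our proof has three ingredients.
\begin{itemize}
\item The particles which reach a given point with horizontal displacement at most $r$ have mass at most $(2r)^{n-1}$. This allows us to estimate the energy from below by one in which the particles no longer interact (Lemma~\ref{lem:decouple}). The lower bound for branched transport follows at once.
\item By the Cauchy--Schwarz inequality, the excess energy of urban planning controls a transport cost of the horizontal projection of the network. Applied to this projection, the same lemma produces an integral over length scales. That integral contains all three dimensional regimes, including the logarithm for $n=3$ and the dependence on $a$.
\item In the construction, the slope of each pipe is fixed by the cost of its flux. One estimate then serves both models, and for urban planning it leads to the same integral.
\end{itemize}

Several of these ideas have predecessors. The dyadic geometry is that of \cite{BW17} and goes back to constructions such as those in \cite{KM94,Xia03}. That a large flux must be collected from far away is the content of \cite[Lem.~4.1.1]{BW17}, and it also underlies the lower bounds for superconductor models in \cite{CGOS,DGR}. The exchange of integrals in Lemma~\ref{lem:decouple} is a variant of the one behind the energy formula for irrigation patterns \cite{BCM09,Peg17}. Giving each particle its own test function is in the spirit of the calibrations of Marchese and Massaccesi \cite{MM}, and our use of Cauchy--Schwarz is a relative of the Modica--Mortola trick. What we add is the fibrewise form of the volume bound and its combination with the projection. No result from the theory of transport networks enters the proofs.

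After fixing notation, we state the models and the theorems in Section~\ref{sec:models}. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:discussion} comments on the scope of the argument.

\subsection{Preliminaries: notation and facts about curves}

Throughout, $n\geq2$ and $d=n-1$.
\begin{itemize}
\item \textbf{Geometry.} Points are written $x=(x',x_n)\in\R^d\times\R$, and $|\cdot|_\infty$ is the maximum norm. We set $I=[0,1]$, $A=[0,\ell]^d$ and $|A|=\ell^d$. The $r$-dimensional Hausdorff measure is $\hd^r$.
\item \textbf{Constants.} The letter $C$ and the symbols $\lesssim$, $\gtrsim$, $\sim$ refer to positive constants depending on $n$ alone. In integrals, $0\cdot\infty=0$.
\end{itemize}
We use three textbook facts about an absolutely continuous curve $\gamma:I\to\R^n$ and its image $F=\gamma(I)$. Here $G$ is any non-negative Borel function.
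\begin{itemize}
\item \textbf{Area formula} \cite[2.10.13, 3.2.5]{Fed69}. If $T=\{t\in I:\gamma(t)\notin\gamma([0,t))\}$ is the set of first visits, then
\begin{equation}\label{eq:area}
\int_FG\de\hd^1=\int_TG(\gamma)|\dot\gamma|\de t\leq\int_IG(\gamma)|\dot\gamma|\de t\,.
\end{equation}
\item \textbf{Lipschitz images.} An $L$-Lipschitz map increases $\hd^1$ at most by the factor $L$. Hence, if $u:F\to\R$ is $L$-Lipschitz and $u(F)\supset[0,R]$, then
\begin{equation}\label{eq:lip}
\int_FG(u)\de\hd^1\geq\frac1L\int_0^RG(r)\de r\,.
\end{equation}
\item \textbf{Simple arcs} \cite[Chap.~3]{Fal85}. Any two distinct points of $F$ are joined by a simple arc in $F$, and the length of a simple arc equals its $\hd^1$-measure.
\end{itemize}

\section{The network models and their energy scaling}\label{sec:models}

We work with the Lagrangian formulation, in which the theorems of \cite{BW17} are stated.

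\subsection{Irrigation patterns}

The following notions come from \cite{MSM03,BCM05}.

\begin{definition}[Pattern, flux and cost]
Let $\Gamma$ be a complete separable metric space, whose points are called \emph{particles}, with a finite non-atomic Borel measure $P$. An \emph{irrigation pattern} is a measurable map $\chi:\Gamma\times I\to\R^n$ such that $\chi_p=\chi(p,\cdot)$ is absolutely continuous for almost every $p$. It is \emph{admissible} if $p\mapsto\chi_p(0)$ and $p\mapsto\chi_p(1)$ push $P$ forward to $\mu_0$ and $\mu_1$, respectively. The \emph{fibre} of $p$, the set of particles visiting $x$, and the \emph{flux} at $x$ are
\[
F_p=\chi_p(I)\,,\qquad [x]_\chi=\{p\in\Gamma:x\in F_p\}\,,\qquad m_\chi(x)=P([x]_\chi)\,.
\]
The \emph{cost} of $\chi$ with respect to a Borel function $c:[0,\infty)\to[0,\infty]$ is
\[
\J_c(\chi)=\int_\Gamma\int_Ic\big(m_\chi(\chi_p(t))\big)\,|\dot\chi_p(t)|\de t\de P(p)\,.
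\]
\end{definition}

\begin{remark}[Measurability]
After a change on a null set, $p\mapsto\chi_p$ is a Borel map into the space of continuous curves and all $\chi_p$ are absolutely continuous. The condition $x\in\gamma(I)$ is closed in $(\gamma,x)$, and $\gamma(t)\in\gamma([0,t))$ is a countable union of closed conditions in $(\gamma,t)$. So $m_\chi$ is Borel, and by the identity in \eqref{eq:area} all integrals over fibres below depend measurably on the particles involved.
\end{remark}

\subsection{Urban planning}\label{sec:urbanModel}

In the model of Brancolini and Buttazzo \cite{BB05}, travel costs $1$ per unit length on a network and $a>1$ off it, while the network itself costs $\varepsilon>0$ per unit length. Its formulation by patterns is due to \cite{BW16}.

\begin{definition}[Urban planning excess energy]
Put $b=a-1$ and
\begin{equation}\label{eq:g}
g(m)=\min\{b,\varepsilon/m\}\,,\qquad g(0)=b\,.
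\end{equation}
The excess energy is $\DE=\inf\{\J_{1+g}(\chi):\chi\text{ admissible}\}-|A|$.
\end{definition}

\subsection{Branched transport}

The second model was introduced in \cite{Xia03,MSM03}; see \cite{BCM09} for its theory.

\begin{definition}[Branched transport excess energy]
For $0<\varepsilon<1$ let $c_\varepsilon(m)=m^{-\varepsilon}$, with $c_\varepsilon(0)=\infty$. The excess energy is $\DM=\inf\{\J_{c_\varepsilon}(\chi):\chi\text{ admissible}\}-|A|$.
\end{definition}

In both models the subtracted number $|A|$ is the infimal cost at $\varepsilon=0$ (see Remark~\ref{rem:zero}). We shall not need to know that the infima above are attained.

\subsection{The scaling laws}

The first result is \cite[Thm.~2.4.1]{BW17}.

\begin{theorem}[Scaling law for urban planning]\label{thm:urban}
If $a>1$ and $0<\varepsilon<\min\{1,|A|^{\frac{n+1}{n-1}}\}$, then
\[
\DE\sim|A|\min\{a-1,f(\varepsilon,a)\}\,,\qquad
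f(\varepsilon,a)=\begin{cases}
\varepsilon^{\frac23}&\text{if }n=2,\\
\big(\sqrt a+\big|\log\frac{a-1}{\sqrt\varepsilon}\big|\big)\sqrt\varepsilon&\text{if }n=3,\\
\sqrt a\,(\sqrt{a-1})^{\frac{n-3}{n-1}}\varepsilon^{\frac1{n-1}}&\text{if }n>3.
\end{cases}
\]
\end{theorem}

\begin{theorem}[Scaling law for branched transport]\label{thm:branched}
There is $\varepsilon_0=\varepsilon_0(n)>0$ such that, if $0<\varepsilon<\min\{\varepsilon_0,|A|^{\frac2{n-1}}\}$, then
\[
-C\varepsilon\leq\frac{\DM}{|A|}-\frac{n-1}2\,\varepsilon|\log\varepsilon|\leq C\varepsilon\sqrt{|\log\varepsilon|}\,.
\]
In particular, $\DM\sim|A|\,\varepsilon|\log\varepsilon|$ once $\varepsilon_0$ is small enough.
\end{theorem}

The last assertion is \cite[Thm.~2.4.2]{BW17}, where $\varepsilon$ is in addition required to be below a negative power of $|A|$. For $n=2$ that requirement is already absent in \cite{BRW18}.

Both halves of Theorem~\ref{thm:urban} will be expressed through the same function. With $g$ from \eqref{eq:g} and $0<\lambda\leq b$, let
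\[
r_\lambda=(\varepsilon/\lambda)^{1/d}\,,\qquad
\Psi(\lambda)=b\,r_b+\int_0^{r_\lambda}\sqrt{g(r^d)}\de r\,.
\]
Thus $r_\lambda$ is the side length of a cube whose particles pay the surcharge $g=\lambda$ when they share one pipe.

\begin{lemma}[Size of $\Psi$]\label{lem:psi}
For all $\varepsilon>0$ and $0<\lambda\leq b$,
\[
\Psi(\lambda)\sim\begin{cases}
\varepsilon+\varepsilon/\sqrt\lambda&\text{if }n=2,\\
\big(\sqrt a+\log\frac b\lambda\big)\sqrt\varepsilon&\text{if }n=3,\\
f(\varepsilon,a)&\text{if }n>3.
\end{cases}
\]
\end{lemma}
\begin{proof}
Splitting the integral at $r_b$ gives
\begin{equation}\label{eq:psi}
\Psi(\lambda)=(b+\sqrt b)\,r_b+\sqrt\varepsilon\int_{r_b}^{r_\lambda}r^{-d/2}\de r\,.
\end{equation}
For $d=1$ this equals $\varepsilon+2\varepsilon/\sqrt\lambda-\varepsilon/\sqrt b$, and for $d=2$ it equals $(\sqrt b+1+\frac12\log\frac b\lambda)\sqrt\varepsilon$. For $d>2$ the second term is at most $\frac2{d-2}\sqrt b\,r_b$, while the first is comparable to $\sqrt{ab}\,r_b=f(\varepsilon,a)$.
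\end{proof}

\section{Upper bound via a dyadic tree}\label{sec:upper}

We estimate one pattern for a general cost and then insert the two models.

\subsection{The tree and its cost}

In this subsection $g:[0,\infty)\to[0,\infty]$ is any non-increasing function that is finite on $(0,\infty)$. Fix $K\in\{0,1,\dots,\infty\}$ and a width $w>0$ with
\begin{equation}\label{eq:w}
\ell/w\in\N\qquad\text{and}\qquad w^2\leq g(w^d)\,.
\end{equation}
The width, surcharge, thickness and altitude of level $k$ are
\[
w_k=2^{-k}w\,,\qquad g_k=g(w_k^d)\,,\qquad h_k=\frac{w_k}{2\sqrt{g_k}}\,,\qquad z_k=\sum_{j=k+1}^Kh_j\,.
\]
Since $g_k\geq w^2$, we have $h_k\leq2^{-k-1}$ and hence $z_0\leq\frac12$.

\begin{definition}[Dyadic tree]
Let $\Gamma=A$ with Lebesgue measure. Subdivide $A$ into cubes of side $w_k$ and let $y_k(p)$ be the centre of the cube containing $p$. Particle $p$ follows the polygonal line
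\[
(p,0)\to(y_K(p),0)\to(y_{K-1}(p),z_{K-1})\to\dots\to(y_0(p),z_0)\to(y_0(p),\tfrac12)
\]
and then its mirror image in $\{x_n=\frac12\}$, ending at $(p,1)$. If $K=\infty$, there is no initial horizontal segment, and the vertices $(y_k(p),z_k)$ converge to $(p,0)$ instead. The line has finite length, and $\chi_p$ is its constant speed parameterisation.
\end{definition}

\begin{lemma}[Cost of the tree]\label{lem:tree}
The dyadic tree is admissible and satisfies
\[
\J_{1+g}(\chi)-|A|\leq|A|\Big(g_0+2d\sum_{k=1}^Kw_k\big(g_k+\sqrt{g_k}\big)\Big)+2B\,,
\]
where $B$ is the cost incurred on the initial horizontal segments (so $B=0$ if $K=\infty$).
\end{lemma}
\begin{proof}
Admissibility is clear. The edge from $(y_k(p),z_k)$ to $(y_{k-1}(p),z_{k-1})$ has height $h_k$ and horizontal extent $\frac{\sqrt d}2w_k$. It is used by a whole cube of side $w_k$, so its flux is at least $w_k^d$. What particle $p$ pays on this edge therefore exceeds $h_k$ by at most
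\[
(1+g_k)\sqrt{h_k^2+\tfrac d4w_k^2}-h_k
\leq\frac{d\,w_k^2}{8h_k}+g_kh_k+\frac{\sqrt d}2g_kw_k
\leq d\,w_k\big(g_k+\sqrt{g_k}\big)\,.
\]
The mirror edges cost the same. On the vertical middle segment the flux is at least $w^d$, so the payment exceeds the height by at most $g_0$. All heights add up to $1$, and it remains to integrate over $p$.
\end{proof}

To satisfy the first condition in \eqref{eq:w}, note that for $0<R\leq\ell$ the width $w=\ell/\lceil\ell/R\rceil$ lies in $(R/2,R]$.

\subsection{Upper bound for urban planning}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:urban}]
Let $g$ be given by \eqref{eq:g} and put $\delta=\varepsilon^{2/(d+2)}$. The vertical pattern $\chi_p(t)=(p,t)$ shows $\DE\leq b|A|$. This suffices if $b\leq\delta$, because then $f\geq b$. Indeed, $f\geq\delta$ for $d\leq2$, and $f\geq b^{\frac{d-2}{2d}}\delta^{\frac{d+2}{2d}}$ for $d>2$.

Now let $b>\delta$. Lemma~\ref{lem:psi} and $\varepsilon<1$ give $\Psi(\delta)\sim f$, so we have to show $\DE\lesssim|A|\Psi(\delta)$. By assumption $r_\delta=\sqrt\delta<\ell$. Choose $w\in(r_\delta/2,r_\delta]$ with $\ell/w\in\N$. Then $w^2\leq\delta\leq g_0\leq2^d\delta$, so \eqref{eq:w} holds. The integrand in $\Psi(\delta)$ is non-increasing and at least $\sqrt\delta$, whence
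\[
g_0\leq2^d\Psi(\delta)\qquad\text{and}\qquad
\sum_{k\geq1}w_k\sqrt{g_k}\leq2\int_0^w\sqrt{g(r^d)}\de r\leq2\Psi(\delta)\,.
\]
Of the terms in Lemma~\ref{lem:tree}, only $\sum_kw_kg_k$ and $B$ are left.

If $n\geq3$, take $K=\infty$. Then $B=0$ and
\[
\sum_{k\geq1}w_kg_k\leq2\int_0^\infty g(r^d)\de r=\frac{2d}{d-1}\,b\,r_b\leq4\Psi(\delta)\,.
\]

If $n=2$, take the least $K$ with $w_K\leq\varepsilon$. For $1\leq k\leq K$ we have $g_k\leq2$, so $\sum_{k=1}^Kw_kg_k\leq\sqrt2\sum_{k\geq1}w_k\sqrt{g_k}$. In each of the $|A|/w_K$ intervals of length $w_K$, a point at distance $s$ from the nearer endpoint is crossed by the initial segments of particles of total mass $s$. Consequently
\[
B\leq\frac{2|A|}{w_K}\int_0^{w_K/2}s\,(1+g(s))\de s\leq|A|(w_K+\varepsilon)\leq2|A|\varepsilon\leq2|A|\Psi(\delta)\,.\qedhere
\]
\end{proof}

\subsection{Upper bound for branched transport}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:branched}]
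Let $\varepsilon_0\leq\frac1{8d}$. We apply Lemma~\ref{lem:tree} with $g(m)=\max\{m^{-\varepsilon}-1,0\}$, so that $c_\varepsilon\leq1+g$, and with $K=\infty$. Since $\sqrt\varepsilon<\ell$, we can choose $w\in(\sqrt\varepsilon/2,\sqrt\varepsilon]$ with $\ell/w\in\N$. Then $g_k=e^{s_k}-1$, where
\[
\tfrac d2\varepsilon|\log\varepsilon|\leq s_k=d\varepsilon|\log w_k|\leq\tfrac d2\varepsilon|\log\varepsilon|+(k+1)d\varepsilon\log2\,.
\]
In particular $g_0\geq s_0\geq\varepsilon\geq w^2$, so \eqref{eq:w} holds. Moreover,
\[
g_0\leq s_0+Cs_0^2\leq\tfrac d2\varepsilon|\log\varepsilon|+C\varepsilon\,,\qquad
g_k\leq s_ke^{s_k}\lesssim2^{k/2}\varepsilon|\log\varepsilon|\,.
\]
Hence $w_k(g_k+\sqrt{g_k})\lesssim2^{-k/2}\varepsilon\sqrt{|\log\varepsilon|}$, and summing over $k$ gives the claim.
\end{proof}

\begin{remark}[The case $\varepsilon=0$]\label{rem:zero}
At $\varepsilon=0$ the cost density is $1$ for $m>0$, and it is $a$ or $\infty$ for $m=0$, depending on the model. It thus lies between $1$ and the respective function $1+g$ used above. Every particle travels at least distance $1$, so letting $\varepsilon\to0$ in the two constructions shows that the infimal cost is $|A|$.
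\end{remark}

\section{Lower bound based on rearrangement}\label{sec:lower}

We measure the horizontal displacement of particle $p$ at a point $x$ by
\[
\rho_p(x)=2\,|x'-\chi_p(0)'|_\infty\,.
\]
The inequality $\rho_p(x)^d\leq s$ says that $p$ starts in the cube of volume $s$ centred at $x'$. If the starting points are distributed according to $\mu_0$, it follows that
\begin{equation}\label{eq:volume}
P\big(\{p\in\Gamma:\rho_p(x)^d\leq s\}\big)\leq s\qquad\text{for all }x\in\R^n,\ s\geq0\,.
\end{equation}

\subsection{Decoupling the particles}

In the lower bound below, each particle contributes an amount determined by its own path alone.

\begin{lemma}[Displacement in place of flux]\label{lem:decouple}
Let $c,\kappa:[0,\infty)\to[0,\infty]$, with $c$ Borel and $\kappa$ non-increasing, satisfy
\begin{equation}\label{eq:kappa}
\kappa(0)\leq c(0)\qquad\text{and}\qquad\int_0^m\kappa(s)\de s\leq m\,c(m)\quad\text{for all }m>0\,.
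\end{equation}
Then every pattern $\chi$ with property \eqref{eq:volume} satisfies
\[
\J_c(\chi)\geq\int_\Gamma\int_{F_p}\kappa\big(\rho_p(x)^d\big)\de\hd^1(x)\de P(p)\,.
\]
\end{lemma}
\begin{proof}
Write $m=m_\chi$, $\kappa_p(x)=\kappa(\rho_p(x)^d)$ and $S=\{m>0\}$. Fix $x\in S$. For $y>0$, the set $\{\kappa>y\}$ is empty or an interval starting at $0$; let $L(y)\in[0,\infty]$ be its length. By \eqref{eq:volume}, the particles $p\in[x]_\chi$ with $\kappa_p(x)>y$ have mass at most $\min\{m(x),L(y)\}$. Integration in $y$ gives the following instance of the bathtub principle,
\begin{equation}\label{eq:bathtub}
\int_{[x]_\chi}\kappa_p(x)\de P(p)\leq\int_0^\infty\min\{m(x),L(y)\}\de y=\int_0^{m(x)}\kappa(s)\de s\leq m(x)\,c(m(x))\,.
\end{equation}
On $S$ we insert $1=m(x)^{-1}\int_\Gamma\one_{F_q}(x)\de P(q)$, exchange the order of integration, and use \eqref{eq:bathtub}:
\begin{align*}
\int_\Gamma\int_{F_p\cap S}\kappa_p\de\hd^1\de P(p)
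&=\int_\Gamma\int_\Gamma\int_{F_p\cap F_q\cap S}\frac{\kappa_p}m\de\hd^1\de P(q)\de P(p)\\
&=\int_\Gamma\int_{F_q\cap S}\frac1{m(x)}\int_{[x]_\chi}\kappa_p(x)\de P(p)\de\hd^1(x)\de P(q)\\
&\leq\int_\Gamma\int_{F_q\cap S}c(m)\de\hd^1\de P(q)\,.
\end{align*}
Tonelli's theorem applies because each exchange involves only $P$ and the restriction of $\hd^1$ to a single fibre, which are finite measures. Outside $S$ we have $\kappa_p\leq\kappa(0)\leq c(m)$ pointwise. Adding the two parts and using \eqref{eq:area} finishes the proof.
\end{proof}

\subsection{Lower bound for urban planning}

Let $g$ again be given by \eqref{eq:g}. We apply the lemma twice. The first application shows that in a cheap network half of the particles must move sideways, and the second shows what this motion costs.

\begin{proposition}[Cost of horizontal motion]\label{prop:lower}
If $0<\lambda\leq b$ and $\DE<\frac12\lambda|A|$, then $\Psi(\lambda)\leq8\lambda$.
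\end{proposition}
\begin{proof}
Take an admissible $\chi$ with $X:=\J_{1+g}(\chi)-|A|<\frac12\lambda|A|$, and let $\Gamma'=\{p:\max_{F_p}\rho_p\geq r_\lambda\}$.

\emph{Step 1: $P(\Gamma')\geq\frac12|A|$.} Almost every fibre joins $\{x_n=0\}$ to $\{x_n=1\}$, so $\hd^1(F_p)\geq1$ and $X\geq\J_g(\chi)$. The function $\kappa=\lambda\one_{[0,\varepsilon/\lambda)}$ satisfies \eqref{eq:kappa} for $c=g$, since $\int_0^m\kappa=\min\{\lambda m,\varepsilon\}\leq m\,g(m)$. For $p\notin\Gamma'$ we have $\kappa(\rho_p^d)=\lambda$ on all of $F_p$. Lemma~\ref{lem:decouple} thus gives $X\geq\lambda P(\Gamma\setminus\Gamma')$, and the claim follows from $P(\Gamma)=|A|$.

\emph{Step 2: projection.} Put $\hat g=g+\sqrt g$. Because $(1+g)^2=1+(g^2+2g)$, the Cauchy--Schwarz inequality yields
\[
(1+g)|v|\geq v_n+\sqrt{g^2+2g}\,|v'|\geq v_n+\tfrac12\hat g\,|v'|\qquad\text{for }v\in\R^n\,.
\]
We take $v=\dot\chi_p(t)$ and integrate; the term $v_n$ contributes exactly $|A|$. The projected pattern $\bar\chi_p(t)=(\chi_p(t)',0)$ has $m_{\bar\chi}((x',0))\geq m_\chi(x)$, and $\hat g$ is non-increasing. Therefore
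\[
X\geq\frac12\int_\Gamma\int_I\hat g\big(m_\chi(\chi_p(t))\big)\,|\dot\chi_p(t)'|\de t\de P(p)\geq\frac12\J_{\hat g}(\bar\chi)\,.
\]

\emph{Step 3: cost of the projection.} The function $\kappa=b\one_{[0,\varepsilon/b)}+\frac12\sqrt g$ satisfies \eqref{eq:kappa} for $c=\hat g$, since
\[
\int_0^mb\one_{[0,\varepsilon/b)}=m\,g(m)\,,\qquad
\int_0^m\tfrac12\sqrt g\leq\min\{m\sqrt b,\sqrt{\varepsilon m}\}=m\sqrt{g(m)}\,.
\]
The pattern $\bar\chi$ has the same starting points as $\chi$, and hence the same functions $\rho_p$. For $p\in\Gamma'$, the $2$-Lipschitz function $\rho_p$ takes every value in $[0,r_\lambda]$ on $\bar\chi_p(I)$. Lemma~\ref{lem:decouple}, \eqref{eq:lip} and Step~1 now give
\[
\J_{\hat g}(\bar\chi)\geq\frac{P(\Gamma')}2\int_0^{r_\lambda}\kappa(r^d)\de r\geq\frac{|A|}8\Psi(\lambda)\,.
\]
By Step~2 the left-hand side is less than $\lambda|A|$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:urban}]
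We claim that $0<\lambda\leq b$ and $\Psi(\lambda)\leq8\lambda$ imply $f\leq C_0\lambda$ for some $C_0=C_0(n)$. This is read off from Lemma~\ref{lem:psi}.
\begin{itemize}
\item For $n=2$ we get $\lambda\gtrsim\varepsilon/\sqrt\lambda$, that is, $\lambda\gtrsim\varepsilon^{2/3}$.
\item For $n=3$, the number $y=\lambda/\sqrt\varepsilon$ satisfies $y\gtrsim\sqrt a+\log\frac b\lambda\geq1$. Hence $|\log y|\lesssim y$, and $f/\sqrt\varepsilon\leq\sqrt a+\log\frac b\lambda+|\log y|\lesssim y$.
\item For $n>3$ we have $f\sim\Psi(\lambda)$.
\end{itemize}
For $\lambda=\min\{b,f/(2C_0)\}$ the inequality $f\leq C_0\lambda$ fails. By Proposition~\ref{prop:lower}, this forces $\DE\geq\frac12\lambda|A|$.
\end{proof}

\subsection{Lower bound for branched transport}

Here one application of the lemma is enough.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:branched}]
Let $\chi$ be admissible and $s=d\varepsilon\leq\frac12$. The function $\kappa(m)=(1-\varepsilon)m^{-\varepsilon}$ satisfies \eqref{eq:kappa} for $c=c_\varepsilon$. For almost every $p$ there is a simple arc in $F_p$ from $\chi_p(0)\in\{x_n=0\}$ to $\chi_p(1)\in\{x_n=1\}$. Let $R$ be the maximum of $|x'-\chi_p(0)'|$ on this arc, attained at a point of height $z$. Then $\rho_p\leq2R$ on the arc, and its length is at least $\sqrt{R^2+z^2}+|1-z|\geq\sqrt{1+R^2}$. The weighted arithmetic--geometric mean inequality gives $(R^2/s)^s\leq R^2+1-s\leq1+R^2$, so
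\[
\int_{F_p}\kappa(\rho_p^d)\de\hd^1\geq(1-\varepsilon)(2R)^{-s}\sqrt{1+R^2}\geq(1-\varepsilon)(4s)^{-s/2}\,.
\]
(If $R=0$, the integral is infinite.) By Lemma~\ref{lem:decouple} and the inequality $y-1\geq\log y$,
\[
\frac{\DM}{|A|}\geq(1-\varepsilon)(4d\varepsilon)^{-d\varepsilon/2}-1
\geq\log(1-\varepsilon)-\frac{d\varepsilon}2\log(4d\varepsilon)
\geq\frac d2\,\varepsilon|\log\varepsilon|-C\varepsilon\,.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Other geometries}

Section~\ref{sec:lower} uses only the volume bound \eqref{eq:volume} and the fact that particles travel from $\{x_n=0\}$ to $\{x_n=1\}$. Both lower bounds therefore hold for any finite initial measure on $\{x_n=0\}$ with density at most $1$ and any final measure of equal mass on $\{x_n=1\}$, with the total mass in place of $|A|$. For urban planning they hold for every $\varepsilon>0$. The conditions linking $\varepsilon$ to $|A|$ serve only to fit the coarsest cell of the tree into $A$.

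\subsection{Origin of the different regimes}

Brancolini and Wirth observed that the excess energy of urban planning is dominated by the coarsest structures for $n=2$, is spread over all levels for $n=3$, and is dominated by the finest structures for $n>3$. In \eqref{eq:psi} these are the three possible behaviours of $\int r^{-(n-1)/2}\de r$. The term $b\,r_b$, which matters for large $a$, corresponds to the distance a particle covers before enough mass has gathered to justify a pipe.

In our tree for branched transport, the leading term $\frac{n-1}2\varepsilon|\log\varepsilon|$ is the surcharge $g_0$ of the coarsest pipes, and all the refinement adds only a lower order correction. This is why a rough estimate of the tree still identifies the constant. For urban planning the refinement contributes at leading order, and our argument does not determine optimal constants.

\end{document}
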